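\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\co}{\mathrm{co}}

\begin{document}

\title{Polychromatic copies of graphs in locally bounded colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(m,H)$ be the least $n$ such that every edge coloring of $K_n$ with at most $m$ edges of each color at each vertex contains a polychromatic copy of $H$. Alon, Jiang, Miller and Pritikin found its order of magnitude for complete graphs and left a gap for general graphs. We determine it for all regular graphs: if $H$ is $d$-regular on $t\geq3$ vertices and $d\geq 1$, then $g(m,H)=\Theta(mdt+md^2t/\log t)$, with absolute constants. We also determine it for all graphs of maximum degree at most $t^{1/100}$ without isolated vertices. For arbitrary graphs we determine it up to a factor of $\log t$.
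\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the complete graph needed to force a polychromatic copy of a given graph. A subgraph of an edge-colored graph is {\em polychromatic}, or rainbow, if no two of its edges have the same color. A coloring is {\em $m$-good} if each vertex lies on at most $m$ edges of each color, so the $1$-good colorings are the proper ones. We write $g(m,H)$ for the least $n$ such that every $m$-good coloring of $K_n$ contains a polychromatic copy of $H$. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$. Logarithms are natural, and all implied constants are absolute.

The simplest obstruction is a shortage of colors. Take $n=m(e(H)-1)$, color $K_n$ properly with $n$ colors, and merge the colors in groups of $m$. The result is $m$-good and has fewer than $e(H)$ colors. Hence
\begin{equation}\label{trivial}
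g(m,H)>m(e(H)-1).
\end{equation}

Much is known at the two extremes of density. Babai \cite{Babai} showed that $g(1,K_t)=\Omega(t^3/\log t)$, and Alon, Lefmann and R\"odl \cite{ALR} proved the matching upper bound. For large trees and fixed $m$, Montgomery, Pokrovskiy and Sudakov \cite{MPS} showed that \eqref{trivial} is asymptotically sharp. The problem of estimating $g(m,H)$ in general is due to Alon, Jiang, Miller and Pritikin \cite{AJMP}. They proved that $g(m,K_t)=\Theta(mt^3/\log t)$. For a graph with $t$ vertices, average degree $d$ and maximum degree $\Delta$ they obtained
\begin{equation}\label{old}
\Omega\left(\frac{md^2t}{\log t+\log m}\right)\leq g(m,H)\leq 2m\Delta^2t+32m\Delta^4+4t.
\end{equation}
See Gvozdi\'c, Hunter, Milojevi\'c and Sudakov \cite{GHMS} for a recent account of these bounds and their relation to canonical Ramsey numbers. Even for regular graphs and $m=1$, the two sides of \eqref{old} differ by a factor of order at least $\log t$, and for dense graphs by a power of $t$.

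We close this gap for all regular graphs and all $m$. Neither side of \eqref{old} turns out to be the answer. Our results are expressed through the parameter
$$\Psi(H)=\max\{e(F)^2/v(F):F\text{ is a nonempty subgraph of }H\},$$
which equals $d^2t/4$ when $H$ is $d$-regular. Suppose that $H$ has $t\geq3$ vertices, none of them isolated. In section \ref{secGreedy} we show that $g(m,H)=O(m\Psi(H))$, with no dependence on the maximum degree. In section \ref{secLower} we show that $g(m,H)=\Omega(m\Psi(H)/\log t)$, with no loss of $\log m$.

The main work is in section \ref{secUpper}, where we save a factor of $\log t$ in the upper bound. In this range a greedy embedding may find all but a polynomially small fraction of the possible images of the next vertex forbidden, and the coloring need not have any regularity. For graphs of small maximum degree we use a random embedding in which each unused color is weighted to compensate for the risk of being used that it has run so far. For large degrees we apply a theorem of Delcourt and Postle \cite{DP}.

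In section \ref{secFinal} we conclude that
$$g(m,H)=\Theta\left(m\,e(H)+\frac{m\,\Psi(H)}{\log t}\right)$$
whenever $H$ is regular or has maximum degree at most $t^{1/100}$. We also show that this formula cannot hold for every graph. For arbitrary graphs our bounds remain a factor of $\log t$ apart.

\section{Polychromatic copies and dense subgraphs}\label{secGreedy}

We begin with an upper bound that holds for every graph.

\begin{thm}\label{greedy}
If $H$ has $t$ vertices, then $g(m,H)\leq\lceil12m\Psi(H)+2t\rceil$.
\end{thm}

The notation needed for the proof will be used again in section \ref{secUpper}. Let $\chi$ color the pairs from a finite set $\Omega$, and let $\mu$ be the uniform probability measure on $\Omega$. Add a point $*$ and put $\Omega^*=\Omega\cup\{*\}$. Extend $\chi$ by letting the values $\chi(x,x)$ and $\chi(x,*)$, for $x\in\Omega$, be new colors, all different.

\begin{defn}
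The coloring $\chi$ is {\em $\delta$-sparse} if $\mu\{x:\chi(x,y)=\kappa\}\leq\delta$ for every $y\in\Omega^*$ and every color $\kappa$. For $y,z\in\Omega^*$ we put
$$\co(y,z)=\mu\{x:\chi(x,y)=\chi(x,z)\}.$$
\end{defn}

An $m$-good coloring of $n$ points is $m/n$-sparse. If $\chi$ is $\delta$-sparse, then exchanging the order of summation gives $\int\co(y,z)\,d\mu(z)\leq\delta$. Therefore
\begin{equation}\label{markov}
\mu\{z:\co(y,z)>a\}\leq\delta/a\qquad(a>0).
\end{equation}

By repeatedly removing a vertex of minimum degree, label the vertices of $H$ as $1,\ldots,t$ so that $i$ has minimum degree in the subgraph induced on $\{1,\ldots,i\}$. Let $d_i$ be this degree, and let $e_i$ be the number of edges of that subgraph, with $e_0=0$. Write $\Psi=\Psi(H)$. Then
\begin{equation}\label{order}
id_i\leq2e_i,\qquad d_ie_i\leq2\Psi,\qquad id_i^2\leq4\Psi,
\end{equation}
where the last two inequalities follow from the first and from $e_i^2\leq i\Psi$.

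\begin{proof}[Proof of Theorem \ref{greedy}]
Let $\chi$ be $m$-good on $n\geq12m\Psi+2t$ points, and put $\delta=m/n$. We choose distinct points $f(1),\ldots,f(t)$ in turn, keeping the embedded graph polychromatic. We also require that
\begin{equation}\label{invariant}
\co(f(u),f(v))\leq d_w^{-2}\quad\text{whenever $u<v<w$ and $uw,vw\in E(H)$.}
\end{equation}

Consider the choice of $f(i)$. The points already chosen have measure less than $t/n$. The points that would give a new edge an old color have measure at most $d_ie_i\delta\leq2\Psi\delta$. By \eqref{invariant}, those that would give two new edges the same color have measure less than $1/2$.

Finally, fix $u<i$. Among the common neighbors $w>i$ of $u$ and $i$, if there are any, take one with $d_w$ largest. By \eqref{markov} and \eqref{order}, the requirement \eqref{invariant} for $u$ and $i$ excludes measure at most $\delta d_w^2\leq4\Psi\delta/i$. The total excluded measure is thus less than $1/2+(t+6m\Psi)/n\leq1$, and $f(i)$ can be chosen.
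\end{proof}

For example, a $k$-degenerate graph has $\Psi\leq k^2t$. So $g(m,H)=O(mt)$ for all planar graphs, whatever their degrees.

\section{Polychromatic copies and random matchings}\label{secLower}

This section supplies the lower bound.

\begin{thm}\label{lower}
If $H$ has $t$ vertices and at least two edges, then
$$g(m,H)=\Omega\left(m\,e(H)+m\,\Psi(H)/\log t\right).$$
\end{thm}

We build a proper coloring from random matchings, following the approach used for cliques in \cite{Babai} and \cite{AJMP}. We then replace each vertex by $m$ copies. To survive this last step, the proper coloring must also exclude non-injective images of the graph. The {\em image} of $F$ under a map $h:V(F)\to[N]$ is the set of pairs $\{h(a),h(b)\}$ with $ab\in E(F)$ and $h(a)\neq h(b)$. Put $\gamma=10^{-7}$.

\begin{lemma}\label{matchings}
Let $F$ have $v$ vertices and $q\geq16v$ edges, and let $N\geq q$. If $F$ has fewer than $\frac12\exp(\gamma q^2/N)$ images under maps into $[N]$, then $g(m,F)>mN$ for every $m$.
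\end{lemma}

\begin{proof}
Let $R_1,\ldots,R_N$ be independent random graphs on $[N]$ with edge probability $\rho=1/(100N)$. Give a pair the color $i$ if $i$ is least such that the pair is an isolated edge of $R_i$. Give each remaining pair a color of its own. This coloring $\varphi$ is proper.

Fix an image of $F$ with at least $q/2$ edges, and a set $G$ of $s=\lceil q/2\rceil$ of its edges. Each lies in $\bigcup_iR_i$ with probability at most $1/100$, independently of the others. So the probability that more than half of them do is at most
$$2^s100^{-s/2}=5^{-s}\leq\exp(-\gamma q^2/N).$$

Now condition on $R_1,\ldots,R_{i-1}$, and suppose that the set $U$ of edges of $G$ outside these graphs has size at least $s/2$. Then $|U|\geq q/4\geq4v$, so $U$ contains at least $|U|(|U|-2v)/2\geq q^2/64$ pairs of disjoint edges. For each such pair, consider the event that both its edges are isolated edges of $R_i$ and no other edge of $G$ is in $R_i$. These events are disjoint, and each has probability at least $\rho^2(1-\rho)^{5N}\geq\rho^2/2$. Thus two edges of $G$ get color $i$ with conditional probability at least $\gamma q^2/N^2$.

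It follows that $G$ is polychromatic with probability at most $2\exp(-\gamma q^2/N)$. By the union bound, we may fix $\varphi$ so that no image of $F$ with at least $q/2$ edges is polychromatic.

On $[N]\times[m]$, give $\{(a,i),(b,j)\}$ the color $\varphi(a,b)$ if $a\neq b$, and use a single new color for all pairs with $a=b$. This coloring is $m$-good. A polychromatic copy of $F$ would use the new color at most once. It would therefore project to a polychromatic image with at least $q-1$ edges, and there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{trivial} we have $g(m,H)\geq m\,e(H)/2$. Take a subgraph $F$ with $v$ vertices and $q$ edges such that $q^2/v=\Psi(H)$, and put $N=\lfloor\gamma q^2/(4v\log v)\rfloor$. If $N<q$, then $\Psi(H)/\log t=O(e(H))$ and we are done.

Otherwise $q\geq4\gamma^{-1}v\log v\geq16v$. Since $N\leq v^3$, the number of images of $F$ is at most
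$$N^v\leq\exp(3v\log v)<\tfrac12\exp(4v\log v)\leq\tfrac12\exp(\gamma q^2/N).$$
Lemma \ref{matchings} gives $g(m,H)\geq g(m,F)>mN=\Omega(m\Psi(H)/\log t)$.
\end{proof}

\section{Polychromatic copies and the maximum degree}\label{secUpper}

We now improve Theorem \ref{greedy} by a logarithmic factor. Small and large degrees are treated separately. In both cases we first pass to a host set whose size is bounded independently of $m$.

\begin{lemma}\label{sample}
Let $N\geq2$. Every $m$-good coloring of $mN$ points is $8/N$-sparse on some subset $\Omega$ with $N\leq|\Omega|\leq N^2$.
\end{lemma}

\begin{proof}
If $m\leq N$, take all the points. Otherwise choose a uniformly random sequence of $N^2$ distinct points. Fix one position and $8N$ others. The probability that the $8N$ edges joining the first to the others all have one color is at most $N^{1-8N}$, because $(m-j)/(mN-1-j)\leq1/N$ for $1\leq j\leq m$. The probability that this happens anywhere is at most
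$$N^2\binom{N^2}{8N}N^{1-8N}\leq N^3(3/8)^{8N}<1.\qedhere$$
\end{proof}

\subsection{Graphs of small maximum degree}

Our goal here is the following.

\begin{thm}\label{small}
Suppose that $H$ has $t\geq3$ vertices, no isolated vertices, and maximum degree at most $t^{1/100}$. Then $g(m,H)=O(m\,e(H)+m\,\Psi(H)/\log t)$.
\end{thm}

The proof analyzes a random greedy process up to a stopping time, as in \cite{BB}. The idea of dividing by survival probabilities to obtain martingales is familiar from Johansson's work on list coloring \cite{Jo}.

By Theorem \ref{greedy} we may assume that $t$ is sufficiently large, and all estimates below are made under this assumption. Put
$$\epsilon=10^{-5},\qquad\theta=2t^{1/100},\qquad\eta=t^{-1/11}.$$
Apply Lemma \ref{sample} with $N=\lceil24\epsilon^{-1}(e(H)+\Psi/\log t)\rceil$ and $\delta=8/N$. Since $t\leq2e(H)$, it suffices to embed $H$ polychromatically in a $\delta$-sparse coloring of a set $\Omega$, where
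\begin{equation}\label{params}
|\Omega|\leq t^7,\qquad\delta(e(H)+t)\leq\epsilon,\qquad\delta\Psi\leq\epsilon\log t.
\end{equation}
In particular $\delta\leq1/t$.

Call $y,z\in\Omega^*$ {\em separated} if $\co(y,z)\leq t^{-1/2}$. Separated points are distinct, and $*$ is separated from every point of $\Omega$. By \eqref{markov}, the points not separated from a given point have measure at most $t^{-1/2}$.

Label $H$ as in section \ref{secGreedy}. Form $H^+$ by adding a vertex $0$ adjacent to all the others, and set $f(0)=*$. We will choose $f(1),\ldots,f(t)\in\Omega$ so that the edges of $H^+$ get different colors. The edges at $0$ then ensure that $f$ is injective. Distances always refer to $H$. Each vertex of $H$ has at most $\theta$ neighbors in $H^+$, and at most $\theta^2$ vertices lie within distance two of it.

At time $i$ the points $f(0),\ldots,f(i)$ have been chosen. A color is {\em used} if it occurs on an edge of $H^+$ embedded so far. For $1\leq v\leq t$ and $x\in\Omega$ let
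$$N_i(v)=\{u:u\leq i,\ u<v,\ uv\in E(H^+)\},\qquad K_i(v,x)=\{\chi(x,f(u)):u\in N_i(v)\}.$$
For $v>i$, call $x$ {\em admissible} for $v$ if
\begin{enumerate}
\item the colors $\chi(x,f(u))$, for $u\in N_i(v)$, are distinct, and
\item $x$ is separated from $f(u)$ whenever $1\leq u\leq i$ and $u$ is within distance two of $v$.
\end{enumerate}

Each color $\kappa$ carries a number $S_i(\kappa)$, starting from $S_0(\kappa)=1$. For a set $K$ of colors put
$$M_i(K)=\begin{cases}\prod_{\kappa\in K}S_i(\kappa)^{-1}&\text{if no color of $K$ is used at time $i$,}\\0&\text{otherwise.}\end{cases}$$
We choose $f(i+1)$ among the points $x$ admissible for $i+1$, with probability proportional to $M_i(K_i(i+1,x))$. Let $\pi_i(\kappa)$ be the conditional probability that $\kappa$ becomes newly used in this step, and let $\pi_i(\kappa,\lambda)$ be the conditional probability that two distinct colors $\kappa,\lambda$ both do. Set
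$$S_{i+1}(\kappa)=S_i(\kappa)(1-\pi_i(\kappa)).$$
If this process reaches time $t$, it gives the required embedding.

We keep track of three kinds of quantities. Put $p_i=\delta(e_i+i)+\epsilon/\theta$. For distinct colors $\kappa,\lambda$ put
$$J_i(\kappa,\lambda)=\sum_{v=1}^t\mu\{x:\kappa,\lambda\in K_i(v,x)\}.$$
For $Y\subseteq\Omega^*$ let $D(Y)$ be the set of $x\in\Omega$ for which the colors $\chi(x,y)$, $y\in Y$, are distinct, and put
$$T_i(Y)=\int_{D(Y)}M_i(\{\chi(x,y):y\in Y\})\,d\mu(x).$$

\begin{defn}
A time $i<t$ is {\em good} if the following hold.
\begin{enumerate}
\item[(A)] $S_i(\kappa)\geq1-8p_i$ for every color $\kappa$.
\item[(B)] $J_i(\kappa,\lambda)\leq t^{-3/4}$ for all distinct colors $\kappa,\lambda$.
\item[(C)] $|T_i(Y)-1|\leq\eta$ for every set $Y\subseteq\Omega^*$ of at most $d_{i+1}+3$ pairwise separated points.
\end{enumerate}
We stop the process at the first time $\tau$ that is not good, or at $\tau=t$ if all earlier times are good.
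\end{defn}

The next lemma shows in particular that a step can be taken from every good time.

\begin{lemma}\label{basic}
The following hold in every run of the process.
\begin{enumerate}
\item For $i<\tau$, the integral $Z_i$ of $M_i(K_i(i+1,x))$ over the points admissible for $i+1$ satisfies $|Z_i-1|\leq2\eta$. The conditional law of $f(i+1)$ has density at most $2\theta$ with respect to $\mu$, and $\pi_i(\kappa)\leq2\theta^2/t$.
\item If $i\leq\tau$, $1\leq j\leq t$, $i\leq j$ and $|K|\leq d_j+3$, then $M_i(K)\leq\theta^{1/2}$.
\item If $i<\tau$ and $|K|\leq2\theta$, then $M_{i+1}(K)\leq(1+8\theta^3/t)M_i(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{order} and \eqref{params} we have $p_j\leq2\epsilon$ and
$$(d_j+3)p_j\leq\delta(2\Psi+2e_j)+7\epsilon\leq3\epsilon\log t.$$
Hence at any time $i\leq j$ at which all $S_i(\kappa)\geq1-9p_i$, a set $K$ as in (2) has
$$M_i(K)\leq\exp(18p_j(d_j+3))\leq t^{54\epsilon}\leq\theta^{1/2}.$$
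This proves (2) at time $0$ and at good times.

Let $i<\tau$. The points of $Y=f[N_i(i+1)]$ are pairwise separated, since any two neighbors of $i+1$ in $H$ are within distance two. Now $Z_i$ differs from $T_i(Y)$ only through the second clause of admissibility, and so by at most $\theta^3t^{-1/2}\leq\eta$. This gives the bounds on $Z_i$ and on the density. Also $\mu\{x:\kappa\in K_i(i+1,x)\}\leq\theta\delta$, which gives the bound on $\pi_i$. That bound implies (3). It also gives $S_{i+1}(\kappa)\geq1-9p_{i+1}$, because $2\theta^2/t\leq\epsilon/\theta$. So (2) holds at time $\tau$ as well.
\end{proof}

Write $\mathbb{E}_i$ for expectation given the history up to time $i$. The weight of a single color is a martingale. The weight of a small set of colors is very nearly one.

\begin{lemma}\label{drift}
For $i<\tau$ and $|K|\leq2\theta$ there are numbers $r_i(K)\geq0$, nondecreasing in $K$, such that in every run
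$$|\mathbb{E}_iM_{i+1}(K)-M_i(K)|\leq r_i(K)M_i(K)\qquad\text{and}\qquad\sum_{i<\tau}r_i(K)\leq t^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $s=\sum_{\kappa\in K}\pi_i(\kappa)\leq4\theta^3/t$, and let $s'$ be the sum of $\pi_i(\kappa,\lambda)$ over the unordered pairs from $K$. Put $r_i(K)=2(s^2+s')$. The probability that no color of $K$ becomes newly used lies between $1-s$ and $1-s+s'$. The product $\prod_{\kappa\in K}(1-\pi_i(\kappa))$ lies between $1-s$ and $1-s+s^2$. Dividing gives the first inequality.

For the second we may assume $\tau>0$. The density bound gives
$$\sum_{i<\tau}\pi_i(\kappa,\lambda)\leq2\theta J_{\tau-1}(\kappa,\lambda)\leq2\theta t^{-3/4}.$$
So $\sum_{i<\tau}r_i(K)\leq32\theta^6/t+8\theta^3t^{-3/4}\leq t^{-1/2}$.
\end{proof}

The {\em drift} of a stopped process $Q_i$ is the sum of $\mathbb{E}_iQ_{i+1}-Q_i$ over the steps taken. Suppose that there are at most $t$ steps and each changes $Q_i$ by at most $t^{-2/3}$. Then Azuma's inequality gives
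\begin{equation}\label{azuma}
\Pr\left(|Q_{\mathrm{final}}-Q_0-\mathrm{drift}|>t^{-1/10}\right)\leq2\exp(-t^{2/15}/8).
\end{equation}
We now show that each of (A), (B) and (C) is unlikely to be the cause of stopping.

\begin{lemma}\label{lemB}
The probability that {\rm(B)} fails at time $\tau$ is $o(1)$.
\end{lemma}

\begin{proof}
Fix $\kappa\neq\lambda$ and write $J_i=J_i(\kappa,\lambda)$. This process is nondecreasing and $J_0=0$. Choosing $z=f(i+1)$ changes only the terms for the at most $\theta$ later neighbors $v$ of $i+1$. Such a term gains a point $x$ only if $\chi(x,z)$ is one of $\kappa,\lambda$ and the other is already in $K_i(v,x)$. Thus
$$J_{i+1}-J_i\leq2\theta\delta\leq2\theta/t,\qquad\mathbb{E}_i(J_{i+1}-J_i)\leq\theta\cdot2\theta\delta\cdot2\theta\delta\leq4\theta^3/t^2.$$
Using $\exp(a)\leq1+2a$ on $[0,1]$, we obtain $\mathbb{E}\exp(tJ_\tau/(2\theta))\leq\exp(4\theta^2)$. Hence
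$$\Pr(J_\tau>t^{-3/4})\leq\exp\left(4\theta^2-t^{1/4}/(2\theta)\right)\leq\exp(-t^{1/5}).$$
There are only polynomially many pairs of colors.
\end{proof}

\begin{lemma}\label{lemC}
The probability that $\tau<t$ and {\rm(C)} fails at time $\tau$ is $o(1)$.
\end{lemma}

\begin{proof}
Fix $j<t$ and a set $Y$ of at most $d_{j+1}+3\leq2\theta$ pairwise separated points. We follow $T_i(Y)$ up to time $\min(j,\tau)$. Its integrand is at most $\theta$ by Lemma \ref{basic}(2). Separation gives $1-2\theta^2t^{-1/2}\leq T_0(Y)\leq1$. By Lemma \ref{drift} the drift has absolute value at most $\theta t^{-1/2}$.

A step uses at most $\theta$ colors, so it sends the integrand to zero on a set of measure at most $2\theta^2\delta$. Elsewhere it changes the integrand by at most $8\theta^4/t$. Thus \eqref{azuma} applies, and the final value is within $\eta$ of $1$ except with probability $2\exp(-t^{2/15}/8)$. The number of choices of $j$ and $Y$ is $\exp(O(\theta\log t))$, so the union bound finishes the proof.
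\end{proof}

For (A) we estimate in advance, for each edge, the probability that it will receive a given color.

\begin{lemma}\label{lemA}
The probability that {\rm(A)} fails at time $\tau$ is $o(1)$.
\end{lemma}

\begin{proof}
Fix a color $\kappa$. For each edge $uv$ of $H^+$ with $u<v$ we define $X_i(uv)$ in three phases.
\begin{enumerate}
\item For $i<u$ it is the integral of $M_i(K_i(v,x)\cup K_i(u,y))$, with respect to $\mu\times\mu$, over the following pairs $(x,y)$: the point $x$ is admissible for $v$, the point $y$ is admissible for $u$, they are separated, $\chi(x,y)=\kappa$, and $K_i(v,x)\cap K_i(u,y)=\varnothing$.
\item For $u\leq i<v$ it is the integral of $M_i(K_i(v,x)\setminus\{\kappa\})$ over the points $x$ admissible for $v$ with $\chi(x,f(u))=\kappa$.
\item For $i\geq v$ it is $X_{v-1}(uv)$.
\end{enumerate}
The domains have measure at most $\delta$, and the integrands are at most $\theta$ by Lemma \ref{basic}(2). So $X_0(uv)\leq\delta$ and $X_i(uv)\leq\theta\delta$.

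Let $P_i^j$ be the sum of $X_i(uv)$ over the $e_j+j$ edges with $v\leq j$. Then $P_0^j\leq p_j$. For $1\leq v\leq\tau$ both $Z_{v-1}$ and $S_{v-1}(\kappa)$ are at least $1/2$, so $\pi_{v-1}(\kappa)\leq4\sum_uX_{v-1}(uv)$. It follows that
\begin{equation}\label{load}
1-S_\tau(\kappa)\leq\sum_{i<\tau}\pi_i(\kappa)\leq4P_\tau^\tau.
\end{equation}
We will show that, for each fixed $j$, it is very likely that $P_\tau^j\leq2p_j$.

Call the step that embeds $w=i+1$ {\em near} to $uv$ if $w$ is within distance two of a nonzero endpoint of $uv$, and {\em far} otherwise. Each edge has at most $2\theta^2$ near steps, and each step is near to at most $\theta^3$ edges.

\medskip

\noindent{\em Claim.} At every step, $\mathbb{E}_iX_{i+1}(uv)\leq(1+5\eta)X_i(uv)$.

\begin{proof}[Proof of Claim]
There is nothing to prove if $w\geq v$. Write $z=f(w)$. By Lemma \ref{basic}(3), replacing $M_{i+1}$ with $M_i$ in a nonzero integrand costs a factor of at most $1+\eta$.

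Suppose $w=u$. If $x$ contributes to $X_{i+1}(uv)$, then $x$ was admissible for $v$ at time $i$, it is separated from $z$, and $\chi(x,z)=\kappa$. Its contribution is $M_{i+1}(K_i(v,x))$. This vanishes unless $K_i(v,x)$ is disjoint from $K_i(u,z)$, whose colors have just been used. Averaging over $z$ gives $\mathbb{E}_iX_{i+1}(uv)\leq(1+\eta)X_i(uv)/Z_i$.

Now suppose $w<v$ and $w\neq u$. The phase does not change, and the domain can only shrink. Fix $(x,y)$, or $x$, in the domain at time $i$. Let $Y$ consist of $f[N_i(w)]$, together with $x$ if $w$ is adjacent to $v$, and with $y$ if $w<u$ and $w$ is adjacent to $u$. Then $|Y|\leq d_w+3$. The points of $Y$ are pairwise separated by the definition of the domain, since a neighbor of $w$ in $H$ is within distance two of every other neighbor.

If the new integrand at our fixed point is nonzero, then $z\in D(Y)$. Indeed, the colors from $z$ to $f[N_i(w)]$ are distinct and have just been used. The colors from $z$ to the added points of $Y$ must be unused, and if there are two of them they differ by the disjointness condition in phase (1).

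So the new integrand, multiplied by the density of $z$, is at most the old integrand times
$$\frac{1+\eta}{Z_i}\,\mathbf{1}_{D(Y)}(z)\,M_i(\{\chi(z,y'):y'\in Y\}).$$
The integral of this factor over $z$ is $(1+\eta)T_i(Y)/Z_i$, which is at most $1+5\eta$ by (C) and Lemma \ref{basic}(1).
\end{proof}

By the claim, the near steps contribute at most $10\theta^3\eta\delta$ to the drift of $X_i(uv)$. At a far step neither the domain nor the set of colors in the integrand changes, so Lemma \ref{drift} applies to the integrand. At a given point of the domain, the sets of colors that occur during phase (1) all lie in $K_\tau(v,x)\cup K_\tau(u,y)$, and those in phase (2) all lie in $K_\tau(v,x)$. These sets have size at most $2\theta$. Since $r_i$ is nondecreasing in $K$ and the bound of Lemma \ref{drift} holds in every run, the far steps contribute at most $2\theta\delta t^{-1/2}$. Both contributions are $o(\delta)$. Hence the drift of $P_i^j$ is at most $p_j/2$.

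It remains to bound the change of $P_i^j$ in one step. The near terms change by at most $\theta^4\delta$ in total. The far terms have sum at most $\theta\delta(e(H)+t)\leq\theta$, so by Lemma \ref{basic}(3) they increase by at most $8\theta^4/t$ in total. They decrease only where the integrand involves one of the at most $\theta$ newly used colors $\lambda$.

In phase (1), each $\lambda$ is involved on a set of pairs of measure at most $2\theta\delta^2$. These terms therefore lose at most $2\theta^3\delta^2(e(H)+t)\leq2\theta^3/t$ in total. In phase (2), $\lambda$ is involved at $x$ only if $\lambda\neq\kappa$ and $\kappa,\lambda\in K_i(v,x)$. For given $v$, an admissible $x$ lies in the domain for at most one $u$. So by (B) these terms lose at most $\theta^2t^{-3/4}$ in total.

Each step thus changes $P_i^j$ by at most $t^{-2/3}$. Since $t^{-1/10}\leq\epsilon/(2\theta)\leq p_j/2$, inequality \eqref{azuma} gives $P_\tau^j\leq2p_j$ except with probability $2\exp(-t^{2/15}/8)$. With probability $1-o(1)$ this holds for all $j$ and all $\kappa$. In that case \eqref{load} gives (A) at time $\tau$.
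\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
By Lemmas \ref{lemB}, \ref{lemC} and \ref{lemA}, we have $\tau=t$ with probability $1-o(1)$. Any such run embeds $H$ polychromatically.
\end{proof}

\subsection{Graphs of large maximum degree}

When the degrees are large, a copy of $H$ occupies only a polynomially small share of the colors. This lets us treat the embedding as a matching problem.

\begin{thm}\label{large}
If $H$ has $t\geq3$ vertices and maximum degree $\Delta>t^{1/100}$, then $g(m,H)=O(m\Delta^2t/\log t)$.
\end{thm}

We use the following special case of the bipartite forbidden submatching theorem of Delcourt and Postle. Their two codegree conditions on forbidden pairs follow from hypothesis (1).

\begin{thm}[Delcourt and Postle \cite{DP}]\label{DPthm}
For every $\beta\in(0,1)$ there are $\alpha>0$ and $D_0$ such that the following holds for every integer $D\geq D_0$. Let $|A|\leq D$ and $|B|\geq2D$. Let $\mathcal{C}$ be a family of matchings of sizes $2$, $3$ and $4$ in the complete bipartite graph between $A$ and $B$. Suppose that
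\begin{enumerate}
\item each edge lies in at most $D^{1-\beta}$ members of size $2$;
\item each edge lies in at most $\alpha D^{j-1}\log D$ members of size $j$, for $j=3,4$;
\item any $\ell$ edges lie in at most $D^{j-\ell-\beta}$ members of size $j$, for $2\leq\ell<j\leq4$.
\end{enumerate}
Then some matching covers $A$ and contains no member of $\mathcal{C}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{large}]
Take $\beta=1/1000$ and the corresponding $\alpha$, and put $L=216/\alpha$. Since $\Psi(H)\leq\Delta^2t/4$, Theorem \ref{greedy} lets us assume that $t$ is large. Apply Lemma \ref{sample} with $N=\lceil L\Delta^2t/\log t\rceil$. We obtain a $\delta$-sparse coloring of a set $\Omega$ of $n$ points, where, with $D=\lfloor n/2\rfloor$,
$$\Delta^2t\delta\leq(8/L)\log t,\qquad t\leq D\leq t^7,\qquad n\leq3D.$$

Let $A=V(H)$ and $B=\Omega$, so that a matching is a partial embedding. Write $k(u,v)$ for the number of common neighbors of $u$ and $v$ in $H$. Let $\mathcal{C}$ consist of
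\begin{enumerate}
\item[(a)] the matchings $\{(u,y),(v,z)\}$ with $k(u,v)\,\co(y,z)>t^{-1/2}$;
\item[(b)] the monochromatic embeddings of a two-edge path of $H$ that contain no matching of type (a);
\item[(c)] the monochromatic embeddings of two disjoint edges of $H$.
\end{enumerate}
A matching that covers $A$ and avoids $\mathcal{C}$ is a polychromatic copy of $H$. So it suffices to check the hypotheses of Theorem \ref{DPthm}.

By \eqref{markov}, an edge $(u,y)$ lies in at most
$$\sum_{v\neq u}k(u,v)\,\delta t^{1/2}n\leq\Delta^2\delta t^{1/2}n\leq t^{-1/3}n$$
members of type (a). This gives (1).

An edge lies in at most $2\Delta^2\delta n^2$ members of type (b). For type (c), we choose a neighbor and its image, then another oriented edge of $H$ and the image of its first end. There remain at most $\delta n$ images for its second end. The count is at most $\Delta^2t\delta n^3\leq\alpha D^3\log D$. This gives (2).

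For (3), two edges lie in at most $(\Delta t+\Delta^2)\delta n^2$ members of type (c). The two terms correspond to the given vertices lying in the same edge or in different edges of the pair. Three edges lie in at most $3\Delta\delta n$ such members. Two edges lie in at most $2\Delta\delta n$ members of type (b) whose remaining vertex is an end of the path. They lie in at most $t^{-1/2}n$ whose remaining vertex is its center, since type (a) is excluded. As $\Delta t\delta=O(t^{-1/100}\log t)$, all these counts are $O(D^{j-\ell}t^{-1/100}\log t)$. Since $D^{-\beta}\geq t^{-7/1000}$, hypothesis (3) follows.
\end{proof}

\section{Polychromatic copies and the order of $g(m,H)$}\label{secFinal}

We close by putting the bounds together.

\begin{thm}\label{main}
Let $m\geq1$, and let $H$ have $t\geq3$ vertices, none isolated. If $H$ is regular or has maximum degree at most $t^{1/100}$, then
$$g(m,H)=\Theta\left(m\,e(H)+\frac{m\,\Psi(H)}{\log t}\right).$$
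In particular, $g(m,H)=\Theta(mdt+md^2t/\log t)$ when $H$ is $d$-regular. With no assumption on the degrees,
$$\Omega(m\Psi(H)/\log t)\leq g(m,H)\leq O(m\Psi(H)).$$
\end{thm}

\begin{proof}
The lower bounds are Theorem \ref{lower}. The first upper bound follows from Theorems \ref{small} and \ref{large}, since $\Psi(H)=d^2t/4$ for $d$-regular $H$. The last follows from Theorem \ref{greedy}, since $\Psi(H)\geq e(H)^2/t\geq t/4$.
\end{proof}

Thus, for regular graphs, the counting bound \eqref{trivial} has the right order exactly when $d=O(\log t)$. The hypercube is an example, with $g(m,Q_d)=\Theta(md2^d)$ for $d\geq2$.

Some restriction on the degrees is needed in the first formula of Theorem \ref{main}. For the complete bipartite graph $K_{a,b}$ with $b\geq2^a$ it would give $O(mab)$, which the next result rules out.

\begin{prop}
If $a$ is sufficiently large and $b\geq a^2$, then $g(m,K_{a,b})=\Omega(ma^2b/\log a)$.
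\end{prop}

\begin{proof}
Put $q=ab$ and $N=\lfloor\gamma a^2b/(8\log a)\rfloor$. Then $16(a+b)\leq q\leq N\leq b^2$. An image of $K_{a,b}$ is determined by the images of the vertices on the small side and the multiset of images of those on the large side. So the number of images is at most
$$N^a\binom{N+b}{b}\leq\exp(2b)\,(6N/b)^b\leq\exp(4b\log a)<\tfrac12\exp(\gamma q^2/N).$$
Now apply Lemma \ref{matchings}.
\end{proof}

\end{document}
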